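\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hR}{\mathfrak{h}_{\RR}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
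\newcommand{\Em}[1]{\widetilde E_{#1}^{\max}}
\newcommand{\Es}[1]{\widetilde E_{#1}^{*\max}}
\newcommand{\ee}[1]{\tilde e_{#1}^{\max}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}

\title[Determinantial modules in symmetrizable type]
{Lusztig Parameters for All Reduced Words and Factorizations
of Determinantial Modules in Symmetrizable Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We compute the Lusztig parameter of a determinantial module
$M(w\Lambda,v\Lambda)$ for an arbitrary reduced word, which need not
represent $w$. The answer is expressed by weights in a tensor product
of two Langlands dual crystals, and it is evaluated by a max-plus rule
on a finite array. We then determine the prime factorization of every
determinantial module. The multiplicities are given by explicit
elements of the dual crystal $B^\vee(\infty)$, which generalize the
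Lusztig cycles of Demazure weaves. All results hold in every
symmetrizable Kac--Moody type, for every quiver Hecke algebra over any
field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a symmetrizable Kac--Moody algebra and let $R$ be a quiver
Hecke algebra of the same type. For Weyl group elements $v\le w$ and a
dominant integral weight $\Lambda$, the unipotent quantum minor
$D(w\Lambda,v\Lambda)$ is the class of a simple $R$-module, the
determinantial module $M(w\Lambda,v\Lambda)$ \cite{KKOP18}. We study its
Lusztig parameters and its factorization into prime modules.

For symmetric $R$, Bi \cite[Theorem~3.2]{Bi-param} computed the Lusztig
parameter with respect to a reduced expression of the upper element
$w$. Along such a word, the Saito reflections stay within the class of
determinantial modules. This is special to words for $w$. In finite
type, for instance, the formula does not cover a general reduced word
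of the longest element, and one must pass through braid moves or the
trail formulas of \cite{BZ01}. When $v=1$ and $\fg$ is of finite type,
all words are covered by the extremal MV polytopes of Naito--Sagaki
\cite{NS}.

Our first result removes the restrictions on the word and on the type.
Fix a reduced expression $\bw=(i_1,\dots,i_r)$ of $w$. For a Weyl
conjugate $\theta$ of a dominant integral coweight, let $b_\theta$ be
the extremal element of weight $\theta$ in the corresponding highest
weight crystal of the Langlands dual algebra $\fg^\vee$. Put
\[
 \xi_\theta=\wt\Bigl(\ee{i_r}\cdots\ee{i_1}
   \bigl(b_\theta\otimes b_{d\,v\rho^\vee}\bigr)\Bigr)-d\rho^\vee
 \qquad(d\gg0).
\]
Theorem~\ref{thm:parameter} shows that, for \emph{every} reduced word
$\bu=(t_1,\dots,t_n)$,
\[
 \ba^{\bu}\bigl(M(w\Lambda,v\Lambda)\bigr)_k
 =\bigl\langle\xi_{\theta_{k-1}}+\xi_{\theta_k}
      -\xi_{\theta_{k-1}+\theta_k},\,\Lambda\bigr\rangle,
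 \qquad \theta_k=s_{t_1}\cdots s_{t_k}\rho^\vee .
\]
No crystal is needed to evaluate this formula.
Theorem~\ref{thm:local} computes $\xi_\theta$ in at most
$(\ell(w)+1)(\ell(v)+1)$ elementary steps, independently of $\Lambda$.
It applies to all real $\theta$, and so determines the whole KLR
polytope \cite{TW} of the module.

The factorization problem comes from the cluster structures on open
Richardson varieties \cite{Lec,Men,BY}. In symmetric type, the prime
factors of the prefix modules
$M(w_{\le k}\Lambda,v_{\le k}\Lambda)$ are the modules $M_e$ of one
monoidal seed, by work of Bi \cite{Bi-seed} and of
Kashiwara--Kim--Oh--Park \cite{KKOP26}. In types $A$, $D$, $E$, the
multiplicities are given by the Lusztig cycles of a Demazure weave
\cite[Theorem~4.6]{Bi-param}. Recently Bi \cite{Bi-mult} treated all
symmetric types in characteristic zero. There each multiplicity is
expressed through a string length $\eps_i^*$ of another determinantial
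module, to be evaluated by crystal operators or rigged configurations.

Our second result gives the factorization for every $R$ and evaluates
the multiplicities. Take the leftmost subexpression of $v$ in $\bw$,
and let $e$ be a position that it omits. Start with the element of
weight $-h_{i_e}$ in $B^\vee(\infty)$ and read the letters after $e$.
Apply an inverse Saito reflection at each selected letter and a maximal
starred raising operator at each omitted letter. Call the result after
the $k$th letter $N_{e,k}$. Theorem~\ref{thm:cycles} gives the unique
prime factorization
\[
 M(w_{\le k}\Lambda,v_{\le k}\Lambda)\simeq
 \bigodot_{e\le k\text{ omitted}}
 M_e^{\odot\pr{-\wt N_{e,k}}{\Lambda}} .
\]
In types $A$, $D$, $E$, the Lusztig cycles are the Lusztig parameters
of the $N_{e,k}$, and we recover the formula of \cite{Bi-param}. We
also obtain the parameters of the prime factors for every reduced word,
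and a test for being a monomial in them.

The construction of the modules $M_e$ is due to \cite{KKOP26}, and the
induction in Proposition~\ref{prop:factor} is that of \cite{Bi-mult}.
Those papers use monoidal seeds and reflection functors over symmetric
algebras. We replace these tools by a character argument
(Lemma~\ref{lem:rigid}) that is valid for every $R$. Our local rule is
a tropical form of an identity of Fomin--Zelevinsky \cite{FZ}. The link
between tropical minors and the Langlands dual crystal goes back, in
finite type, to Berenstein--Zelevinsky \cite{BZ01} and to the Pitman
transforms of Biane--Bougerol--O'Connell \cite{BBO}. A tropical
T-system is also used in \cite{Bi-minors}, to compute
$\mathfrak d$-invariants of interval modules.

Section~\ref{sec:prelim} collects the facts on characters and crystals.
Section~\ref{sec:param} proves the parameter formula, and
Section~\ref{sec:factor} treats the factorizations.

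\section{Preliminaries}\label{sec:prelim}

\subsection{Quiver Hecke modules and characters}

Let $\fg$ have finite index set $I$, Weyl group $W$, and linearly
independent simple roots $\alpha_i\in P$ and simple coroots
$h_i\in P^\vee=\operatorname{Hom}(P,\ZZ)$. We choose the weight lattice
$P$ so that there are fundamental weights $\varpi_i\in P$ and
fundamental coweights $\varpi_i^\vee\in P^\vee$. Put
$\rho=\sum\varpi_i$, $\rho^\vee=\sum\varpi_i^\vee$,
$Q_+=-Q_-=\sum\ZZ_{\ge0}\alpha_i$ and $\hR=P^\vee\otimes\RR$. The
dominant cones are denoted by $P_+$ and $P_+^\vee$. The algebra
$\fg^\vee$ has simple roots $h_i$ and simple coroots $\alpha_i$.

Let $R$ be a quiver Hecke algebra of type $\fg$, with arbitrary
parameters over an arbitrary field, as in \cite[Section~1]{KKOP18}.
Modules are graded and finite-dimensional, and we ignore grading
shifts. We write $\circ$ for convolution, $\one$ for its unit, and
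$L(i)$ for the simple $R(\alpha_i)$-module. An $R(\nu)$-module $X$ has
$\wt X=-\nu$ and supports
\[
 \cW(X)=\{\gamma: e(\gamma,\nu-\gamma)X\ne0\},\qquad
 \cW^*(X)=\nu-\cW(X).
\]
The category $\sC_u$ is defined by the condition
$\cW(X)\subseteq uQ_-$. It is closed under convolution.

Let $U=U(\mathfrak n^-)$ be generated over $\mathbb C$ by the $f_i$,
and let $\cA$ be its graded dual. This is a $Q_-$-graded polynomial
ring. In particular it is factorial, and divisors of homogeneous
elements are homogeneous. The character $[X]\in\cA$ is given by
$[X](f_{t_1}\cdots f_{t_n})=\dim e(t_1,\dots,t_n)X$. One has
$[X\circ Y]=[X][Y]$, and the simple characters form a basis of $\cA$
\cite{KL,Rou}.

A family of simple modules is \emph{compatible} if every convolution of
its members, with repetitions allowed, is simple. Such a
\emph{monomial} is independent of the order of its factors and is
written with $\odot$. A simple module $X\ne\one$ is \emph{prime} if it
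is not a convolution of two modules different from $\one$.

The maps $\partial_ig=g(f_i\,\cdot\,)$ and
$\partial_i^*g=g(\,\cdot\,f_i)$ are commuting locally nilpotent
derivations of $\cA$. For $g\ne0$, let $\eps_i(g)$ be the largest $a$
with $\partial_i^ag\ne0$, and put $\bar\partial_ig=\partial_i^ag/a!$
for this $a$. Define $\eps_i^*$ and $\bar\partial_i^*$ similarly. For
homogeneous $g$ put
\[
 \kappa_i(g)=\eps_i(g)+\eps_i^*(g)+\pr{h_i}{\wt g}.
\]
By the Leibniz rule, $\eps_i,\eps_i^*,\kappa_i$ are additive on
products, and $\bar\partial_i,\bar\partial_i^*$ are multiplicative. We
apply these functions to modules through their characters.

\subsection{Crystal operators and Saito reflection}

The simple modules form the crystal $B(\infty)$ \cite{LV}, with left
operators $\widetilde E_i,\widetilde F_i$ and right operators
$\widetilde E_i^*,\widetilde F_i^*$. If $X$ is simple, then
$[\Em iX]=\bar\partial_i[X]$, and $X$ is the head of
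$L(i)^{\circ\eps_i(X)}\circ\Em iX$ \cite{KL}. Hence $X$ is determined
by $\wt X$ and $\Em iX$, and $\ker\partial_i$ is spanned by simple
characters. These statements have mirror versions on the right.

We use Kashiwara's tensor convention:
\begin{equation}\label{eq:tensor}
 \eps_i(b\otimes b')=\max\{\eps_i(b),\ \eps_i(b')-\pr{h_i}{\wt b}\}.
\end{equation}
If $\eps_i(b)$ is finite, the first factor of $\ee i(b\otimes b')$ is
$\ee ib$. The elementary crystal $B_j=\{(n)_j:n\in\ZZ\}$ has
$\wt(n)_j=n\alpha_j$, $\eps_j((n)_j)=-n$, and $\eps_i=-\infty$ for
$i\ne j$. The map
\[
 \Psi_j:X\longmapsto\Es jX\otimes(-\eps_j^*(X))_j
\]
is a strict embedding $B(\infty)\to B(\infty)\otimes B_j$
\cite{Kas,LV}. Taking first factors gives
\begin{equation}\label{eq:commute}
 \Em i\Es j=\Es j\Em i\qquad(i,j\in I).
\end{equation}
Put $\bar X=\Em iX$. The mirror of $\Psi_i$ and \eqref{eq:tensor} give
\begin{equation}\label{eq:bicrystal}
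 \eps_j^*(X)=\eps_j^*(\bar X)\quad(j\ne i),\qquad
 \eps_i^*(X)=\max\{\eps_i^*(\bar X),\ \eps_i(X)-\pr{h_i}{\wt\bar X}\}.
\end{equation}
Equivalently, for the second identity,
\begin{equation}\label{eq:kappa}
 \kappa_i(X)=\max\{\kappa_i(\bar X)-\eps_i(X),\,0\}\ge0 .
\end{equation}

The Saito reflection
$T_iY=(\widetilde F_i^*)^{\eps_i(Y)+\pr{h_i}{\wt Y}}\Em iY$ is a
bijection from the simple modules with $\eps_i^*=0$ to those with
$\eps_i=0$, and $\wt T_iY=s_i\wt Y$ \cite{Sai}. Following
\cite{KKOP26}, we put $\cK_iX=\widetilde F_i^{\,\kappa_i(X)}X$ for a
simple module $X$ with $\eps_i(X)=0$.

\begin{lemma}\label{lem:saito}
If $Z$ is simple and $\kappa_i(Z)=0$, then $T_i\Es iZ\simeq\Em iZ$. If
$X$ is simple and $\eps_i(X)=0$, then
\[
 \kappa_i(\cK_iX)=0,\qquad \eps_i^*(\cK_iX)=\eps_i^*(X),\qquad
 T_i^{-1}X\simeq\Es i\cK_iX .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:commute}, the operator $\Es i$ sends both $T_i\Es iZ$ and
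$\Em iZ$ to $\Em i\Es iZ$. The condition $\kappa_i(Z)=0$ says that the
two modules have the same weight, so they are isomorphic. The remaining
assertions follow from \eqref{eq:bicrystal}, \eqref{eq:kappa}, and the
first assertion for $Z=\cK_iX$.
\end{proof}

\subsection{Determinantial modules}

Let $V(\Lambda)$ be the integrable module of highest weight
$\Lambda\in P_+$, with highest vector $u_\Lambda$ and normalized
contravariant form. Let $u_{x\Lambda}=\dot xu_\Lambda$ be the extremal
vectors. Thus $u_{s_ix\Lambda}=f_i^{(n)}u_{x\Lambda}$ when
$n=\pr{h_i}{x\Lambda}\ge0$. For $x,y\in W$ define
$D(x\Lambda,y\Lambda)\in\cA$ by
$F\mapsto(u_{x\Lambda},Fu_{y\Lambda})$. The Cartan product gives
\begin{equation}\label{eq:product}
 D(x\Lambda,y\Lambda)\,D(x\Lambda',y\Lambda')
 =D\bigl(x(\Lambda+\Lambda'),y(\Lambda+\Lambda')\bigr).
\end{equation}
The minor $D(x\Lambda,y\Lambda)$ is nonzero exactly when
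$yW_\Lambda\le xW_\Lambda$, where $W_\Lambda$ is the stabilizer of
$\Lambda$. In that case it is the character of a simple module
$M(x\Lambda,y\Lambda)$, for every $R$
\cite[Section~1 and Proposition~4.1]{KKOP18}.

If $n=\pr{h_i}{y\Lambda}\ge0$, the definition gives
\begin{equation}\label{eq:string}
 \tfrac1{n!}(\partial_i^*)^nD(x\Lambda,y\Lambda)=D(x\Lambda,s_iy\Lambda),
 \qquad (\partial_i^*)^{n+1}D(x\Lambda,y\Lambda)=0 .
\end{equation}
Likewise, if $a=\pr{h_i}{x\Lambda}\ge0$, then $\partial_i^a/a!$ sends
$D(s_ix\Lambda,y\Lambda)$ to $D(x\Lambda,y\Lambda)$, which is killed by
$\partial_i$. Together with Lemma~\ref{lem:saito}, this proves the
following form of the simultaneous-descent lemma of \cite{Bi-param}.

\begin{lemma}\label{lem:descent}
Let $y\le x$, $s_ix>x$ and $s_iy>y$, and put
$Z=M(s_ix\Lambda,y\Lambda)$. Then $\eps_i(Z)=\pr{h_i}{x\Lambda}$,
$\eps_i^*(Z)=\pr{h_i}{y\Lambda}$, $\kappa_i(Z)=0$, and
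\[
 \Em iZ\simeq M(x\Lambda,y\Lambda),\qquad
 \Es iZ\simeq M(s_ix\Lambda,s_iy\Lambda)
 \simeq T_i^{-1}M(x\Lambda,y\Lambda).
\]
\end{lemma}

We also need the identity of \cite[Theorem~1.17]{FZ} in Kac--Moody
type.

\begin{lemma}\label{lem:FZ}
Let $s=s_i$, $\varpi=\varpi_i$ and $\Lambda'=\varpi+s\varpi\in P_+$. If
$xs>x$ and $ys>y$, then
\[
 D(xs\varpi,ys\varpi)\,D(x\varpi,y\varpi)
 =D(xs\varpi,y\varpi)\,D(x\varpi,ys\varpi)+D(x\Lambda',y\Lambda').
\]
\end{lemma}

\begin{proof}
The vector $z=u_\varpi\otimes u_{s\varpi}-u_{s\varpi}\otimes u_\varpi$
is a highest weight vector of weight $\Lambda'$ with $(z,z)=2$. It
generates a copy of $V(\Lambda')$, so
$(\dot xz,F\dot yz)=2D(x\Lambda',y\Lambda')(F)$ for $F\in U$. Expand
the left side, using
$\dot xz=u_{x\varpi}\otimes u_{xs\varpi}-u_{xs\varpi}\otimes u_{x\varpi}$
and the same formula for $y$.
\end{proof}

\subsection{Lusztig parameters}

Let $\bu=(t_1,\dots,t_n)$ be a reduced word for $u\in W$. Put
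$u_{\le k}=s_{t_1}\cdots s_{t_k}$ and
$\beta_k=u_{\le k-1}\alpha_{t_k}$. For any simple module $X$, define
$\ba^{\bu}(X)=(a_1,\dots,a_n)$ by
\[
 X^{(0)}=X,\qquad a_k=\eps_{t_k}^*(X^{(k-1)}),\qquad
 X^{(k)}=T_{t_k}\Es{t_k}X^{(k-1)} .
\]
The module $X$ is determined by $\ba^{\bu}(X)$ and $X^{(n)}$. On
$\sC_u$ this is the usual PBW parameter, in the convention of
\cite{Bi-param}.

For a nonzero module $X$ and $\theta\in\hR$, define the support
function
\[
 H_X(\theta)=\max\{-\pr\theta\gamma:\gamma\in\cW^*(X)\}.
\]
Characters have nonnegative coefficients, and they multiply by
shuffling words. Hence
\begin{equation}\label{eq:tropical}
 H_{X\circ Y}=H_X+H_Y,\qquad
 H_X=\max\{H_Y,H_{Y'}\}\quad\text{if }[X]=[Y]+[Y'].
\end{equation}
The relation between $H_X$ and Lusztig parameters is known from the
theory of MV and KLR polytopes \cite{Kam,TW}. We include a proof of the
form that we use.

\begin{lemma}\label{lem:H}
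Let $X$ be simple and put $c=\pr\theta{\alpha_i}$.
\begin{enumerate}
\item[(a)] If $c\ge0$, then $H_X(\theta)=H_{\Em iX}(\theta)$.
\item[(b)] If $c\le0$, then
 $H_X(\theta)=H_{\Es iX}(\theta)-c\,\eps_i^*(X)$.
\item[(c)] If $\kappa_i(X)=0$, then
 $H_X(s_i\theta)=H_X(\theta)+c\,\eps_i^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\eps_i(X)$ and $a^*=\eps_i^*(X)$, and note that
$H_{L(i)}(\theta)=\max\{0,-c\}$. The module $X$ is a quotient of
$L(i)^{\circ a}\circ\Em iX$ and of $\Es iX\circ L(i)^{\circ a^*}$. This
gives the inequalities $\le$ in (a) and (b). The reverse inequalities
hold because $\cW^*(X)$ contains $\cW^*(\Em iX)$ and
$a^*\alpha_i+\cW^*(\Es iX)$.

For (c), put $\mu=a^*\varpi_i$. Then $V=U/Uf_i^{a^*+1}$ is a quotient
of the Verma module of highest weight $\mu$, and $e_i,f_i$ act locally
nilpotently on it. The same is true of its contragredient graded dual
$V^*$. The character $[X]$ defines a vector $\phi\in V^*$ with
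$e_i^{a+1}\phi=0$. Since $\kappa_i(X)=0$, its $h_i$-weight is $-a$. The
representation theory of $\mathfrak{sl}_2$ now gives $f_i\phi=0$.
Therefore $U(\mathfrak n^+)\phi$ is stable under $e_i$ and $f_i$, and
its set of weights is $s_i$-stable. This set is $\mu-\cW^*(X)$. Thus
$\pr\theta\mu+H_X(\theta)$ is $s_i$-invariant, which is (c).
\end{proof}

\begin{proposition}\label{prop:support}
Let $X$ be simple, with $\ba^{\bu}(X)=(a_1,\dots,a_n)$. For dominant
$\omega\in\hR$ and $0\le k\le n$,
\begin{equation}\label{eq:vertex}
 H_X(u_{\le k}\omega)
 =-\Bigl\langle u_{\le k}\omega,\sum_{l\le k}a_l\beta_l\Bigr\rangle .
\end{equation}
Consequently, with $\theta_k=u_{\le k}\rho^\vee$,
\begin{equation}\label{eq:edge}
 a_k=H_X(\theta_{k-1})+H_X(\theta_k)-H_X(\theta_{k-1}+\theta_k),
 \qquad \eps_i^*(X)=H_X(s_i\varpi_i^\vee).
\end{equation}
In particular, $\ba^{\bu}$ is additive on simple convolutions. Moreover,
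$X\in\sC_u$ if and only if $X^{(n)}\simeq\one$.
\end{proposition}

\begin{proof}
For $k=0$, both sides of \eqref{eq:vertex} vanish. Let $k\ge1$,
$i=t_1$ and $\theta=u_{\le k}\omega$, so that
$c=\pr\theta{\alpha_i}\le0$. The module $Z=\cK_iX^{(1)}$ satisfies
$\kappa_i(Z)=0$, $\Em iZ=X^{(1)}$ and $\Es iZ=\Es iX$. Parts (b), (c)
and (a) of Lemma~\ref{lem:H} give
\[
 H_X(\theta)+ca_1=H_Z(\theta)+c\,\eps_i^*(Z)
 =H_Z(s_i\theta)=H_{X^{(1)}}(s_i\theta).
\]
Induction on $k$ proves \eqref{eq:vertex}.

The coweight $\rho^\vee+s_{t_k}\rho^\vee$ is dominant, so
\eqref{eq:vertex} with index $k-1$ applies to $\theta_{k-1}+\theta_k$.
The first expression in \eqref{eq:edge} therefore equals
$-a_k\pr{\theta_k}{\beta_k}=a_k$. The second identity is the case
$\bu=(i)$, $\omega=\varpi_i^\vee$. Finally,
$\wt X=-\sum a_l\beta_l+u\wt X^{(n)}$, so \eqref{eq:vertex} gives
\[
 \max_{\gamma\in\cW(X)}\pr{u\omega}\gamma=-\pr\omega{\wt X^{(n)}} .
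\]
This vanishes for all dominant $\omega$ exactly when
$X^{(n)}\simeq\one$.
\end{proof}

Suppose that $s_iu>u$ and that $X\in\sC_u$ is simple. Then
$\alpha_i\notin uQ_-$, so $\eps_i(X)=0$. By Lemma~\ref{lem:saito} and
Proposition~\ref{prop:support}, the modules $T_i^{-1}X$ and $\cK_iX$
lie in $\sC_{s_iu}$, and
\begin{equation}\label{eq:prepend}
 \ba^{(i,\bu)}(T_i^{-1}X)=(0,\ba^{\bu}(X)),\qquad
 \ba^{(i,\bu)}(\cK_iX)=(\eps_i^*(X),\ba^{\bu}(X)).
\end{equation}

\section{Lusztig parameters of determinantial modules}\label{sec:param}

\subsection{Leftmost subexpressions}

Fix $v\le w$ and a reduced expression $\bw=(i_1,\dots,i_r)$ of $w$. Put
$z_0=v$, and let $z_e$ be the shorter of $z_{e-1}$ and
$s_{i_e}z_{e-1}$. The position $e$ is \emph{selected} if
$z_e\ne z_{e-1}$, and \emph{omitted} otherwise. The lifting property of
Bruhat order gives $z_r=1$. Let $J$ be the set of omitted positions,
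let $p_1<\dots<p_m$ be the selected ones, and put $p_0=0$ and
$j_l=i_{p_l}$. Then $(j_1,\dots,j_m)$ is a reduced word for $v$.

Write $w_{(e,k]}=s_{i_{e+1}}\cdots s_{i_k}$, and let $v_{(e,k]}$ be the
product of the selected factors in this expression. For $e=0$ we write
$w_{\le k}$ and $v_{\le k}$, and we put
$M_{\le k}(\Lambda)=M(w_{\le k}\Lambda,v_{\le k}\Lambda)$. The element
$v_{(e,k]}$ is a left factor of $z_e=v_{(e,r]}$, and $s_{i_e}z_e>z_e$.
Hence
\begin{equation}\label{eq:greedy}
 s_{i_e}v_{(e,k]}>v_{(e,k]}\qquad(1\le e\le k\le r).
\end{equation}
It follows that the procedure applied to $v_{(e,k]}$ in the word
$(i_{e+1},\dots,i_k)$ selects the same positions as before. In
particular, if $k$ is selected, the procedure for $v_{\le k}$ does not
finish within the first $k-1$ letters. Thus
\begin{equation}\label{eq:leftmost}
 v_{\le k}\not\le w_{\le k-1}\qquad(k\notin J).
\end{equation}

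\subsection{The local rule}

Let $\theta\in\hR$ and $y\le x$. By \eqref{eq:product} and
\eqref{eq:tropical}, there is a unique $\xi_\theta(x,y)\in\hR$ such
that
\begin{equation}\label{eq:xi}
 \pr{\xi_\theta(x,y)}\Lambda
 =\pr\theta{y\Lambda}+H_{M(x\Lambda,y\Lambda)}(\theta)
 \qquad(\Lambda\in P_+).
\end{equation}
For $0\le l\le m$ and $p_l\le k\le r$, put
\[
 \xi(k,l)=\xi_\theta(w_{\le k},\,s_{j_1}\cdots s_{j_l}).
\]
Thus $\xi(r,m)=\xi_\theta(w,v)$. For two vectors that differ by a real
multiple of $h_i$, let $\max_i$ denote the one with the larger value on
$\varpi_i$, and $\min_i$ the other.

\begin{theorem}\label{thm:local}
One has $\xi(0,0)=\theta$. For $k\ge1$ and $i=i_k$,
\begin{equation}\label{eq:boundary}
 \xi(k,0)=\max\nolimits_i\{\xi(k-1,0),\ s_i\xi(k-1,0)\}.
\end{equation}
For $l\ge1$, put $A=s_i\xi(k-1,l-1)$ and, when $k>p_l$, put
\[
 B=\xi(k,l-1)+\xi(k-1,l)-\xi(k-1,l-1).
\]
Then
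\begin{equation}\label{eq:rule}
 \xi(k,l)=
 \begin{cases}
  A,&k=p_l,\\
  B,&k>p_l,\ j_l\ne i,\\
  \max_i\{A,B\},&k>p_l,\ j_l=i.
 \end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Clearly $\xi_\theta(1,1)=\theta$. Put
$\mathcal D_i\theta=\max_i\{\theta,s_i\theta\}$, so that
$\pr{\mathcal D_i\theta}{\alpha_i}\ge0$. Suppose $s_ix>x$. By
Lemmas~\ref{lem:descent} and~\ref{lem:H}(c), the vector
$\xi_\theta(s_ix,1)$ is unchanged when $\theta$ is replaced by
$s_i\theta$. Lemma~\ref{lem:H}(a) then gives
$\xi_\theta(s_ix,1)=\xi_{\mathcal D_i\theta}(x,1)$. Hence
$\xi(k,0)=\mathcal D_{i_k}\cdots\mathcal D_{i_1}\theta$, which proves
\eqref{eq:boundary}.

Now let $l\ge1$, $i=i_k$, $x=w_{\le k-1}$ and
$y=s_{j_1}\cdots s_{j_{l-1}}$. Then $y\le x$. The lattice $P$ is
generated by $\varpi_i$ and the dominant weights fixed by $s_i$, so it
suffices to check \eqref{eq:rule} on these weights. The right side of
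\eqref{eq:xi} depends only on $x\Lambda$ and $y\Lambda$.

Suppose $j_l\ne i$. A dominant weight fixed by $s_i$ does not
distinguish $k$ from $k-1$, and $\varpi_i$ does not distinguish $l$
from $l-1$. In both cases $\xi(k,l)$ and $B$ take the same value.

Suppose $j_l=i$. On dominant weights fixed by $s_i$, all the vectors in
\eqref{eq:rule} agree with $\xi(k-1,l-1)$. It remains to evaluate on
$\varpi=\varpi_i$. Write $s=s_i$ and use Lemma~\ref{lem:FZ}. Since
$\Lambda'=\varpi+s\varpi$, we have
\[
 \pr{\xi_\theta(x,y)}{\Lambda'}=\pr{\xi_\theta(x,y)}\varpi+\pr A\varpi .
\]
If $k>p_l$, then $ys\le x$, and every minor in Lemma~\ref{lem:FZ} is
the character of a simple module. Apply \eqref{eq:tropical} and add
$\pr\theta{y\Lambda'}$ to both sides. This gives
\[
 \pr{\xi(k,l)+\xi(k-1,l-1)}\varpi
 =\max\bigl\{\pr{\xi(k,l-1)+\xi(k-1,l)}\varpi,\
   \pr{\xi(k-1,l-1)+A}\varpi\bigr\},
\]
which is the third case of \eqref{eq:rule}. If $k=p_l$, then
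$ys\not\le x$ by \eqref{eq:leftmost}. Hence
\[
 0=D(x\rho,ys\rho)
  =D(x\varpi,ys\varpi)\prod_{j\ne i}D(x\varpi_j,y\varpi_j).
\]
The factors with $j\ne i$ are nonzero, so $D(x\varpi,ys\varpi)=0$. Only
the last term on the right of Lemma~\ref{lem:FZ} survives, and the same
calculation gives $\xi(k,l)=A$.
\end{proof}

\subsection{The parameter formula}

For $\theta\in WP_+^\vee$, let $b_\theta$ be the element of weight
$\theta$ in the highest weight $\fg^\vee$-crystal whose highest weight
is conjugate to $\theta$. We realize the crystal $B^\vee(\infty)$ by
the simple modules over any quiver Hecke algebra of type $\fg^\vee$.
All of Section~\ref{sec:prelim} then applies to it, with roots and
coroots exchanged. We write $M^\vee$, $L^\vee$, $\sC^\vee$ for the
corresponding objects.

\begin{theorem}\label{thm:parameter}
Let $v\le w$ and $\Lambda\in P_+$, and let $\bu$ be any reduced word.
Put $\theta_k=u_{\le k}\rho^\vee$ and $\xi_\theta=\xi_\theta(w,v)$.
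Then
\begin{equation}\label{eq:main}
 \ba^{\bu}\bigl(M(w\Lambda,v\Lambda)\bigr)_k
 =\bigl\langle\xi_{\theta_{k-1}}+\xi_{\theta_k}
      -\xi_{\theta_{k-1}+\theta_k},\,\Lambda\bigr\rangle .
\end{equation}
The three subscripts belong to $WP_+^\vee$. For each
$\theta\in WP_+^\vee$ and all sufficiently large integers $d$,
\begin{equation}\label{eq:closed}
 \xi_\theta=\wt\Bigl(\ee{i_r}\cdots\ee{i_1}
   \bigl(b_\theta\otimes b_{d\,v\rho^\vee}\bigr)\Bigr)-d\rho^\vee .
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{eq:main} follows from \eqref{eq:edge} and
\eqref{eq:xi}, because the terms $\pr\theta{v\Lambda}$ cancel. The
assertion on the subscripts was seen in the proof of
Proposition~\ref{prop:support}.

For \eqref{eq:closed}, put $\Omega=d\rho^\vee$ and
$c_l=\pr{s_{j_{l+1}}\cdots s_{j_m}\rho^\vee}{\alpha_{j_l}}>0$. The
standard embedding $B^\vee(\Omega)\to B^\vee(\infty)$ commutes with the
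raising operators, preserves each $\eps_i$, and shifts weights by
$-\Omega$. It sends $b_{z\Omega}$ to $M^\vee(z\Omega,\Omega)$. Follow
it by $\Psi_{j_m},\dots,\Psi_{j_1}$, each applied to the first factor.
By \eqref{eq:string}, for $z=s_{j_{t+1}}\cdots s_{j_m}$ we get
\begin{equation}\label{eq:embedding}
 b_{z\Omega}\longmapsto
 \one\otimes(0)_{j_1}\otimes\dots\otimes(0)_{j_t}\otimes
 (-dc_{t+1})_{j_{t+1}}\otimes\dots\otimes(-dc_m)_{j_m}.
\end{equation}
Apply $\ee{i_k}\cdots\ee{i_1}$ to the resulting image of
$b_\theta\otimes b_{v\Omega}$, and let $\zeta(k,l)$ be the total weight
of its first $l+2$ tensor factors. The right side of
\eqref{eq:closed} is $\zeta(r,m)$, and
\[
 \zeta(0,l)=\theta-d\sum_{t\le l}c_th_{j_t}.
\]

Put $i=i_k$. Then $\zeta(k,l)=\zeta(k-1,l)+E_lh_i$, where $E_l$ is the
value of $\eps_i$ on the first $l+2$ factors after $k-1$ steps. The
operator $\ee i$ sends $b_\eta\otimes\one$ to
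$b_{\mathcal D_i\eta}\otimes\one$, so $\zeta(k,0)$ satisfies
\eqref{eq:boundary}. If $j_l\ne i$, then $E_l=E_{l-1}$. If $j_l=i$ and
the last of these factors is $(-c)_i$, then
$\zeta(k-1,l)=\zeta(k-1,l-1)-ch_i$, and \eqref{eq:tensor} gives
\[
 E_l=\max\{E_{l-1},\ c-\pr{\zeta(k-1,l-1)}{\alpha_i}\}.
\]
Thus, for all $k,l\ge1$, one has $\zeta(k,l)=B$ if $j_l\ne i$ and
$\zeta(k,l)=\max_i\{A,B\}$ if $j_l=i$, with $A,B$ formed from $\zeta$.
By Theorem~\ref{thm:local}, it remains to show that the maximum is $A$
at each entry $(p_l,l)$ when $d$ is large.

These rules define $\zeta(k,l)$ for all $(\theta,d)\in\hR\times\RR_{>0}$,
as a continuous and positively homogeneous function. Take
$(\theta,d)=(0,1)$. After $k$ steps the element is
$b_0\otimes b_{z_k\rho^\vee}$, so \eqref{eq:embedding} gives
\[
 \zeta(k,l)=-\sum_{t\le l,\ p_t>k}c_th_{j_t}.
\]
At the entry $(p_l,l)$ we obtain $A=0$ and $B=-c_lh_{j_l}$, so $A$ is
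strictly larger. By continuity the same holds at $(\theta/d,1)$ for
large $d$, and by homogeneity it holds at $(\theta,d)$.
\end{proof}

For the word $\bw$ itself, the formula and the proof of
\cite[Theorem~3.2]{Bi-param} carry over to every $R$. Let
$\mathsf e_1,\dots,\mathsf e_r$ be the standard basis of $\ZZ^r$.

\begin{proposition}\label{prop:adapted}
For $0\le k\le r$, one has $M_{\le k}(\Lambda)\in\sC_w$ and
\[
 \ba^{\bw}\bigl(M_{\le k}(\Lambda)\bigr)
 =\sum_{e\in J,\ e\le k}\pr{h_{i_e}}{v_{(e,k]}\Lambda}\,\mathsf e_e .
\]
\end{proposition}

\begin{proof}
Let $k\ge1$. By \eqref{eq:greedy}, Lemma~\ref{lem:descent} applies to
$i=i_1$, $x=w_{(1,k]}$ and $y=v_{(1,k]}$. The module
$M_{\le k}(\Lambda)$ is $Z$ if $1\in J$, and $\Es iZ$ otherwise. Its
first parameter is accordingly $\pr{h_i}{y\Lambda}$ or $0$. In both
cases the next module in the recursion is $M(x\Lambda,y\Lambda)$. After
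$k$ steps we reach $\one$.
\end{proof}

\begin{example}[A word that does not begin with a word for $w$]
In type $A_2$, take $\bw=(1,2)$ and $v=s_1$. Theorem~\ref{thm:local}
gives $\xi(1,0)=\mathcal D_1\theta$, $\xi(1,1)=s_1\theta$ and
$\xi(2,0)=\mathcal D_2\mathcal D_1\theta$. Hence
\[
 \xi_\theta(w,v)=s_1\theta+
 \max\{0,\,-\pr\theta{\alpha_2},\,-\pr\theta{\alpha_1+\alpha_2}\}\,h_2 .
\]
For $\bu=(2,1,2)$, formula \eqref{eq:main} gives the parameter
$\pr{h_2}\Lambda\,(1,0,1)$. The polytope with support function
\eqref{eq:xi} is a triangle when $\Lambda=\rho$. Its vertices are
$v\rho$, $w\rho$ and $0$, so they need not be extremal weights.
\end{example}

\begin{remark}
By \cite{TW}, the convex hull of $\cW^*(X)$ determines the weights of
the cuspidal factors of $X$ for every convex order. So
Theorem~\ref{thm:local} gives these weights for all determinantial
modules. A factor belonging to an imaginary root is not determined by
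its weight, and we do not identify such factors.
\end{remark}

\section{Factorizations in symmetrizable type}\label{sec:factor}

\subsection{Compatible families}

\begin{lemma}\label{lem:rigid}
Let $Z_1,\dots,Z_n$ be simple modules with $\kappa_i(Z_t)=0$, and let
$Y$ be their convolution. Every composition factor $Z$ of $Y$ has
$\kappa_i(Z)=0$. Summing over these factors with multiplicity,
\begin{equation}\label{eq:rigid}
 \prod_t[\Em iZ_t]=\sum_Z[\Em iZ],\qquad
 \prod_t[\Es iZ_t]=\sum_Z[\Es iZ].
\end{equation}
\end{lemma}

\begin{proof}
We have $\eps_i(Z)\le\eps_i(Y)$ and $\eps_i^*(Z)\le\eps_i^*(Y)$.
Additivity gives $\kappa_i(Y)=0$, while $\kappa_i(Z)\ge0$ by
\eqref{eq:kappa}. Both inequalities are therefore equalities, and
$\kappa_i(Z)=0$. Now apply $\bar\partial_i$ and $\bar\partial_i^*$ to
$\prod_t[Z_t]=\sum_Z[Z]$.
\end{proof}

\begin{lemma}\label{lem:families}
Let $(X_t)$ be a compatible family with $\eps_i(X_t)=0$ for all $t$.
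Then the families $\{L(i)\}\cup\{\cK_iX_t\}$ and $\{T_i^{-1}X_t\}$ are
compatible. For $X=\bigodot X_t^{\odot n_t}$ and $a\ge0$,
\[
 L(i)^{\odot a}\odot\bigodot_t(\cK_iX_t)^{\odot n_t}
 \simeq\widetilde F_i^{\,a+\kappa_i(X)}X,\qquad
 \bigodot_t(T_i^{-1}X_t)^{\odot n_t}\simeq T_i^{-1}X .
\]
If $[X_t]$ is irreducible in $\cA$, then so are $[\cK_iX_t]$ and
$[T_i^{-1}X_t]$.
\end{lemma}

\begin{proof}
The modules $L(i)$ and $\cK_iX_t$ have $\kappa_i=0$. Apply
Lemma~\ref{lem:rigid} to their convolution $Y$ with the given
exponents. The first product in \eqref{eq:rigid} is the simple
character $[X]$. Hence $Y$ is simple and $\Em iY\simeq X$. Since
$\eps_i(Y)=a+\kappa_i(X)$, the first isomorphism follows. For $a=0$,
the second identity in \eqref{eq:rigid} and Lemma~\ref{lem:saito} give
the other.

Suppose that $[X_t]$ is irreducible and $[\cK_iX_t]=g_1g_2$. Then
$[X_t]=\bar\partial_ig_1\cdot\bar\partial_ig_2$, so we may assume that
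$\bar\partial_ig_2$ is a scalar. Thus $g_2$ is a scalar multiple of
$[L(i)]^n$ for some $n$. Since $\partial_i$ and $\partial_i^*$ commute,
\[
 \eps_i^*(X_t)=\eps_i^*(\cK_iX_t)=\eps_i^*(g_1)+n
 \ge\eps_i^*(\bar\partial_ig_1)+n=\eps_i^*(X_t)+n .
\]
So $n=0$, and $[\cK_iX_t]$ is irreducible.

Finally, $[X']\mapsto[T_i^{-1}X']$ on simple characters defines a
linear bijection $\ker\partial_i\to\ker\partial_i^*$. It is
multiplicative, by Lemma~\ref{lem:saito} and by \eqref{eq:rigid}
applied to any two modules $\cK_iX'$ and $\cK_iX''$. Each kernel
contains all divisors of its nonzero elements, because $\eps_i$ and
$\eps_i^*$ are additive. The bijection therefore preserves
irreducibility in $\cA$.
\end{proof}

\subsection{Seed modules}

Keep the notation of Section~\ref{sec:param}. Put
$\mathcal O_e=\cK_{i_e}$ for $e\in J$, and $\mathcal O_e=T_{i_e}^{-1}$
otherwise. For $e\in J$, define
\[
 M_e=\mathcal O_1\cdots\mathcal O_{e-1}L(i_e).
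\]
By \eqref{eq:prepend}, each operator is applied within its domain, and
$M_e\in\sC_w$. Moreover, $\eta_e=\ba^{\bw}(M_e)$ is supported in
$J\cap[1,e]$ and has $e$th entry $1$. In particular, the $M_e$ are
pairwise non-isomorphic. For symmetric $R$ they are the modules of
\cite{KKOP26}, and they form the Bao--Ye--M\'enard seed by
\cite[Lemma~2.3]{Bi-mult}. We do not use any cluster structure.

\begin{proposition}\label{prop:factor}
The family $(M_e)_{e\in J}$ is compatible, and each $[M_e]$ is
irreducible in $\cA$. For $1\le k\le r$ and $\Lambda\in P_+$, one has
$M_{\le k}(\Lambda)\simeq\bigodot_{e\in J,\,e\le k}M_e^{\odot m_{e,k}(\Lambda)}$,
where
\begin{equation}\label{eq:mult}
 m_{e,k}(\Lambda)=\pr{h_{i_e}}{v_{(e,k]}\Lambda}
 -\eps_{i_e}^*\bigl(M(w_{(e,k]}\Lambda,v_{(e,k]}\Lambda)\bigr)\ge0 .
\end{equation}
Up to order, this is the only factorization of $M_{\le k}(\Lambda)$
into prime modules.
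\end{proposition}

\begin{proof}
We use induction on $r$, deleting the first letter $i=i_1$. The
assertions on the family follow from Lemma~\ref{lem:families}, since
$[L(i)]$ is irreducible. Put $x=w_{(1,k]}$, $y=v_{(1,k]}$ and
$X=M(x\Lambda,y\Lambda)$. By induction, $X$ is the monomial with
exponents $m_{e,k}(\Lambda)$, $1<e\le k$, in the family of the shorter
word.

If $1\notin J$, then $M_{\le k}(\Lambda)\simeq T_i^{-1}X$ by
Lemma~\ref{lem:descent}, and Lemma~\ref{lem:families} gives the
factorization. If $1\in J$, then
$M_{\le k}(\Lambda)\simeq\widetilde F_i^{\,\pr{h_i}{x\Lambda}}X$, and
this module has $\kappa_i=0$. By \eqref{eq:kappa}, the number
\[
 \pr{h_i}{x\Lambda}-\kappa_i(X)=\pr{h_i}{y\Lambda}-\eps_i^*(X)
 =m_{1,k}(\Lambda)
\]
is nonnegative. Apply Lemma~\ref{lem:families} with this value of $a$.

For uniqueness, let $Y$ be a convolution factor of $M_{\le k}(\Lambda)$.
It is simple, since convolution is exact. As $\cA$ is factorial, $[Y]$
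is proportional to the character of a monomial in the $M_e$. Simple
characters are linearly independent, so $Y$ is that monomial. The
$[M_e]$ are pairwise non-associate for the same reason, so the
exponents are unique.
\end{proof}

\subsection{Dual cycles and multiplicities}

For $e\in J$, define elements $N_{e,k}\in B^\vee(\infty)$, $e\le k\le r$,
by
\begin{equation}\label{eq:cycle}
 N_{e,e}=L^\vee(i_e),\qquad
 N_{e,k}=
 \begin{cases}
  \Es{i_k}N_{e,k-1},&k\in J,\\
  T_{i_k}^{-1}N_{e,k-1},&k\notin J,
 \end{cases}
\end{equation}
and put $\gamma_{e,k}=-\wt N_{e,k}\in\sum_i\ZZ_{\ge0}h_i$.

To see that the reflections are defined, put
$y_k=v_{(e,k]}^{-1}s_{i_e}$. We claim that $N_{e,k}\in\sC^\vee_{y_k}$.
At an omitted position, $y_k=y_{k-1}$, and $\Es{i_k}$ can only shrink
the support $\cW$. At a selected position,
$y_k=s_{i_k}y_{k-1}>y_{k-1}$ by \eqref{eq:greedy}, so the discussion
preceding \eqref{eq:prepend} applies.

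\begin{theorem}\label{thm:cycles}
For every quiver Hecke algebra $R$, every $1\le k\le r$ and every
$\Lambda\in P_+$, the unique prime factorization of the prefix
determinantial module is
\begin{equation}\label{eq:factorization}
 M(w_{\le k}\Lambda,v_{\le k}\Lambda)\simeq
 \bigodot_{e\in J,\ e\le k}M_e^{\odot\pr{\gamma_{e,k}}\Lambda}.
\end{equation}
\end{theorem}

\begin{proof}
We must show that $m_{e,k}(\Lambda)=\pr{\gamma_{e,k}}\Lambda$. Both
sides depend only on the positions from $e$ onward, so we may assume
$e=1\in J$. Put $t=i_1$ and $y^{(l)}=s_{j_1}\cdots s_{j_l}$. In this
proof we set $p_0=1$, and $l(k)$ denotes the number of selected
positions in $[1,k]$. We construct two arrays on the region $k\ge p_l$
and show that they obey the same recursion.

The first array is
\[
 G(k,l)=(y^{(l)})^{-1}\varpi_t^\vee
        -\xi_{s_t\varpi_t^\vee}\bigl(w_{(1,k]},y^{(l)}\bigr).
\]
Since $s_t\varpi_t^\vee=\varpi_t^\vee-h_t$, formulas \eqref{eq:edge}
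and \eqref{eq:xi} give
\[
 \pr{G(k,l)}\Lambda=\pr{h_t}{y^{(l)}\Lambda}
   -\eps_t^*\bigl(M(w_{(1,k]}\Lambda,y^{(l)}\Lambda)\bigr).
\]
So $m_{1,k}(\Lambda)=\pr{G(k,l(k))}\Lambda$. Apply
Theorem~\ref{thm:local} to the word $(i_2,\dots,i_r)$. By
\eqref{eq:boundary},
\begin{equation}\label{eq:G0}
 G(k,0)=
 \begin{cases}
  h_t,&t\notin\{i_2,\dots,i_k\},\\
  0,&\text{otherwise}.
 \end{cases}
\end{equation}
The vector $(y^{(l)})^{-1}\varpi_t^\vee$ is independent of $k$ and is
obtained from the preceding one by $s_{j_l}$. Hence $G$ satisfies
\eqref{eq:rule} with $\max_i$ replaced by $\min_i$.

For the second array, define $N(k,l)\in B^\vee(\infty)$ by
\[
 N(k,l(k))=N_{1,k},\qquad N(k,l-1)=\Em{j_l}N(k,l),
\]
and put $g(k,l)=-\wt N(k,l)$. We claim that
\begin{equation}\label{eq:step}
 N(k,l)=\Es{i_k}N(k-1,l)\qquad(k>p_l).
\end{equation}
By \eqref{eq:commute}, it is enough to treat $l=l(k-1)$. If $k\in J$,
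this is the definition \eqref{eq:cycle}. If $k\notin J$, put $i=i_k$.
Lemma~\ref{lem:saito} and \eqref{eq:commute} give
\[
 \Em iT_i^{-1}N_{1,k-1}=\Em i\Es i\cK_iN_{1,k-1}=\Es iN_{1,k-1},
\]
which proves the claim.

Since $N(1,0)=L^\vee(t)$, equation \eqref{eq:step} shows that $g$
satisfies \eqref{eq:G0}. Let $l\ge1$ and $i=i_k$, and form $A,B$ from
$g$. If $k=p_l$, then $g(k,l)=A$, because $T_i^{-1}$ acts on weights by
$s_i$. If $k>p_l$, put $N=N(k-1,l)$ and
$\bar N=N(k-1,l-1)=\Em{j_l}N$. By \eqref{eq:step},
\[
 g(k,l)=g(k-1,l)-\eps_i^*(N)h_i,\qquad
 B=g(k-1,l)-\eps_i^*(\bar N)h_i .
\]
If $j_l\ne i$, then $g(k,l)=B$ by \eqref{eq:bicrystal}. If $j_l=i$,
then $g(k-1,l)=g(k-1,l-1)+\eps_i(N)h_i$, and so
\[
 A=g(k-1,l)-\bigl(\eps_i(N)-\pr{\wt\bar N}{\alpha_i}\bigr)h_i .
\]
Now \eqref{eq:bicrystal} for $\fg^\vee$ gives $g(k,l)=\min_i\{A,B\}$.

Thus $g=G$, and $G(k,l(k))=-\wt N_{1,k}=\gamma_{1,k}$.
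\end{proof}

With self-dual normalizations, \eqref{eq:factorization} is an
isomorphism of graded modules. Its class in the graded Grothendieck
ring is a factorization of the quantum minor. The proof also gives a
numerical method: $\gamma_{e,k}$ is an entry of the array defined by
\eqref{eq:G0} and the minimum version of \eqref{eq:rule}.

\begin{remark}[Comparison with weaves]
In types $A$, $D$, $E$, take the Lusztig cycle created at position $e$
in the weave of \cite{Bi-param}; see also \cite{CGGLSS}. Read its
weights from right to left on the slice after step $k$. Braid moves act
on them by Lusztig's transition maps. A selected letter prefixes a
zero, and an omitted letter replaces the first weight by zero. These
are the two operations in \eqref{eq:cycle}. So the weights form the
Lusztig parameter of $N_{e,k}$, and $\gamma_{e,k}$ is the coroot sum
used in \cite[Theorem~4.6]{Bi-param}.
\end{remark}

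The next corollary is the analogue of the description of frozen
variables by almost positive subexpressions in \cite{GLS}.

\begin{corollary}
For $e\in J$, the module $M_e$ is a factor of $M(w\Lambda,v\Lambda)$ if
and only if
\[
 s_{i_e}v_{(e,r]}W_\Lambda\not\le w_{(e,r]}W_\Lambda .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:string} and \eqref{eq:mult}, the multiplicity is zero
exactly when $D(w_{(e,r]}\Lambda,s_{i_e}v_{(e,r]}\Lambda)\ne0$.
\end{proof}

\subsection{Parameters of the prime factors and recognition of monomials}

For $e<k$ in $J$, put $c_{ek}=\eps_{i_k}^*(N_{e,k-1})$. Then
$\gamma_{e,k}=\gamma_{e,k-1}-c_{ek}h_{i_k}$. The following statement
extends the triangular recursions of \cite{Bi-param,Bi-mult} and the
monomial criterion of \cite{Bi-param}.

\begin{corollary}\label{cor:seed}
For $k\in J$ and every reduced word $\bu$,
\[
 \ba^{\bu}(M_k)=\ba^{\bu}\bigl(M_{\le k}(\varpi_{i_k})\bigr)
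 -\ba^{\bu}\bigl(M_{\le k-1}(\varpi_{i_k})\bigr)
 +\sum_{e\in J,\ e<k}c_{ek}\,\ba^{\bu}(M_e),
\]
where the first two terms are given by Theorem~\ref{thm:parameter}. In
particular, $\eta_k=\mathsf e_k+\sum_{e<k}c_{ek}\eta_e$.

A simple module $X\in\sC_w$ with $\ba^{\bw}(X)=(a_1,\dots,a_r)$ is a
monomial in the $M_e$ if and only if $a_e=0$ for all $e\notin J$ and
\[
 n_e:=a_e-\sum_{k\in J,\ k>e}c_{ek}a_k\ge0\qquad(e\in J).
\]
In that case $X\simeq\bigodot M_e^{\odot n_e}$.
\end{corollary}

\begin{proof}
Since $\gamma_{k,k}=h_{i_k}$, Theorem~\ref{thm:cycles} gives
\[
 M_{\le k}(\varpi_{i_k})\odot\bigodot_{e<k}M_e^{\odot c_{ek}}
 \simeq M_{\le k-1}(\varpi_{i_k})\odot M_k .
\]
Take parameters. For $\bu=\bw$, the two determinantial parameters
differ by $\mathsf e_k$, by Proposition~\ref{prop:adapted}.

The $\eta_e$ form a basis of $\ZZ^J$. By their recursion, a vector
$(a_e)\in\ZZ^J$ equals $\sum n_e\eta_e$. The criterion follows, because
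$\ba^{\bw}$ is additive on monomials and injective on the simple
modules of $\sC_w$.
\end{proof}

\subsection{An example}

\begin{example}[Partial cancellation in type $B_3$]
Number the vertices so that $\pr{h_3}{\alpha_2}=-2$. Take
$\bw=(1,2,3,2,1,2)$ and $v=s_2s_3s_2$, so that $J=\{1,5,6\}$. Write
$abc$ for $ah_1+bh_2+ch_3$. The array $G(k,l)$ for $e=1$ is
\[
\begin{array}{c|cccccc}
 l\backslash k&1&2&3&4&5&6\\ \hline
 0&100&100&100&100&000&000\\
 1&&110&110&110&010&000\\
 2&&&111&111&011&001\\
 3&&&&121&021&011
\end{array}
\]
The lowest entry in column $k$ is $\gamma_{1,k}$. On the crystal side,
$N_{1,4}$ is the module of type $C_3$ whose only word is $(2,3,2,1)$.
Positions $5$ and $6$ each remove its last letter. Hence
$c_{15}=c_{16}=1$, and clearly $c_{56}=0$. With
$\Lambda_j=\pr{h_j}\Lambda$, we obtain
\[
 M(w\Lambda,v\Lambda)\simeq
 L(1)^{\odot(\Lambda_2+\Lambda_3)}\odot
 M_5^{\odot\Lambda_1}\odot M_6^{\odot\Lambda_2},
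 \qquad
 \eta_5=\mathsf e_1+\mathsf e_5,\quad
 \eta_6=\mathsf e_1+\mathsf e_6 .
\]
For $\Lambda=\varpi_2$, the last letter lowers the multiplicity of
$L(1)$ from $2$ to $1$. The dual crystal is needed here. In type $B_3$
itself, the third column would end with
$s_3s_2\alpha_1=\alpha_1+\alpha_2+2\alpha_3$, whose coefficients are
not the multiplicities.
\end{example}

\end{document}
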